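\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bfA}{{\mathbf A}}
\newcommand{\bfB}{{\mathbf B}}
\newcommand{\bfI}{{\mathbf I}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfS}{{\mathbf S}}
\newcommand{\bfX}{{\mathbf X}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\bfSigma}{{\mathbf \Sigma}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cas}{\stackrel{\rm a.s.}{\longrightarrow}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Large sample correlation matrices: a short proof]
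{Large sample correlation matrices: a short proof of the diagonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Heiny. For $n$ independent observations of a $p$-dimensional linear model with finite fourth moments and $p/n\to\gamma\in[0,\infty)$, the theorem states that the diagonals of the sample and population covariance matrices differ by $o(\sqrt{p/n})$ in spectral norm, almost surely. We apply one elementary consequence of Kolmogorov's inequality twice, first along the columns of the noise matrix and then along the rows of the data matrix. No truncation, no moment beyond the fourth and no result from random matrix theory is used. As applications, we recover the comparison theorem for sample correlation matrices and obtain a finite-sample bound. Finally, we show that a convention on the joint law of the matrices, which is implicit in the original proof, cannot be omitted.
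\end{abstract}

\maketitle

\section{Introduction}

The sample correlation matrix $\bfR$ arises from the sample covariance matrix $\bfS$ by a random diagonal rescaling. Much is known about the spectrum of $\bfS$ when the dimension $p$ grows with the sample size $n$; see \cite{MP,YBK,BY} for the case where $p$ and $n$ are proportional and \cite{CP} for $p/n\to0$. To carry this knowledge over to $\bfR$, one has to show that all $p$ sample variances are simultaneously close to their means.

For data with independent and identically distributed (iid) entries and proportional growth, this is a consequence of the uniform strong law of Bai and Yin \cite[Lemma~2]{BY}, and the spectrum of $\bfR$ was studied by Jiang \cite{Jiang}. El Karoui \cite[Lemma~4]{EK} treated correlated components by truncation and Talagrand's concentration inequality, at the price of a logarithmic factor in the fourth moment condition. Heiny \cite{H} removed this factor and included the regime $p/n\to0$.

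The proof in \cite{H} begins by truncating the noise as in \cite{CP} and then recenters and rescales it, using a bound for the largest eigenvalue. Each sample variance is split into a diagonal and an off-diagonal part. The former is handled by the Bai--Yin lemma. The latter requires a moment inequality for quadratic forms \cite[Lemma~7.10]{EY} and a multinomial expansion of a moment whose order grows faster than $\log p$. We know of no other proof of the full result.

Our aim is to show that all of these steps can be avoided. The proof below relies only on Kolmogorov's maximal inequality and the first Borel--Cantelli lemma.

\subsection{The model and notation}
We use the setting of \cite{H}. Let $Z$ be a real random variable with $\E[Z]=0$ and $\E[Z^2]=1$, and let $\bfZ=\bfZ_p=(Z_{jt})$ be a $p\times n$ matrix of independent copies of $Z$. The data matrix is
\begin{equation}\label{eq:model}
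\bfX=(X_{it})=\bfA\bfZ\,,
\end{equation}
where $\bfA=\bfA_p=(A_{ij})$ is a deterministic real $p\times p$ matrix. The population covariance, sample covariance and sample correlation matrices are
\[
\bfSigma=\bfA\bfA'\,,\qquad \bfS=n^{-1}\bfX\bfX'\,,\qquad
\bfR=(\diag(\bfS))^{-1/2}\,\bfS\,(\diag(\bfS))^{-1/2}\,,
\]
where $\diag(\cdot)$ sets the off-diagonal entries to zero. With $\|\cdot\|$ denoting the spectral norm, we suppose that there are constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:A}
c_1<\min_{i\le p}\Sigma_{ii}\le\|\bfA\|^2\le c_2\qquad\text{for all }p\,.
\end{equation}
The matrices $\bfA_p$ for different $p$ need not be related. Suppressing the index $p$, we put
\[
Z^*=\max_{j\le p,\,t\le n}|Z_{jt}|\,,\qquad X^*=\max_{i\le p,\,t\le n}|X_{it}|\,,\qquad \kappa=\max(3,\E[Z^4])
\]
and
\[
D=\|\diag(\bfS)-\diag(\bfSigma)\|=\max_{i\le p}|S_{ii}-\Sigma_{ii}|\,.
\]

\subsubsection{Growth rates}
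Limits are taken as $p\to\infty$, under the condition
\begin{equation}\label{eq:C}
n=n_p\to\infty\,,\qquad p/n_p\to\gamma\in[0,\infty)\,.\tag{$C_{p,n}$}
\end{equation}
An almost sure statement also depends on the joint law of $\bfZ_1,\bfZ_2,\ldots$. We take the entries of all these matrices from one iid family. Our convention is that this family can be listed as a sequence $W_1,W_2,\ldots$ in such a way that, for some integer $K$ and all $p$,
\begin{equation}\label{eq:L}
\text{the entries of $\bfZ_p$ are among } W_1,\ldots,W_{Knp}\,.\tag{$L$}
\end{equation}
This holds in each of the usual settings.
\begin{itemize}
\item The $\bfZ_p$ are upper left corners of a double array and $\gamma>0$. List the array square by square and note that $\max(n,p)^2=O(np)$.
\item The $\bfZ_p$ are upper left corners of a double array and $(n_p)$ is nondecreasing. List the entries in order of first appearance and take $K=1$.
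\item The sequence $(n_p)$ is arbitrary and $\bfZ_p$ is filled with the first $np$ terms of one iid sequence.
\end{itemize}
Condition \eqref{eq:L} is not displayed in \cite{H}, but it is used there. The truncation step is quoted from \cite[p.~1409]{CP}, where the entries are labeled as in the third setting. We will see in Section~\ref{sec:L} that, whenever \eqref{eq:L} fails, the theorem below is false for some distribution of $Z$. Stating the convention therefore costs no generality.

\subsection{Main result: approximation of the diagonal}
The following is the main theorem of \cite{H}.

\begin{theorem}[Heiny]\label{thm:main}
In the model \eqref{eq:model}, with the convention \eqref{eq:L}, let \eqref{eq:A} and \eqref{eq:C} hold and let $\E[Z^4]<\infty$. Then
\begin{equation}\label{eq:main}
\sqrt{n/p}\,\|\diag(\bfS)-\diag(\bfSigma)\|\cas0
\end{equation}
and
\begin{equation}\label{eq:sqrt}
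\sqrt{n/p}\,\|(\diag(\bfS))^{-1/2}-(\diag(\bfSigma))^{-1/2}\|\cas0\,.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:main}. It rests on the fact that a sum of independent centered variables is very unlikely to be much larger than both its standard deviation and its largest term (Lemma~\ref{lem:K}). The model contains two layers of such sums,
\[
X_{it}=\sum_{j=1}^pA_{ij}Z_{jt}\qquad\text{and}\qquad
n(S_{ii}-\Sigma_{ii})=\sum_{t=1}^n(X_{it}^2-\Sigma_{ii})\,.
\]
One application of the lemma to each layer gives the almost sure implications
\[
Z^*=o\big((np)^{1/4}\big)\quad\Longrightarrow\quad X^*=o\big((np)^{1/4}\big)
\quad\Longrightarrow\quad nD=o\big((np)^{1/2}\big)\,.
\]
The first relation follows from $\E[Z^4]<\infty$, and the last one is \eqref{eq:main}. The dependence between the rows of $\bfX$ plays no role, since only union bounds are taken across rows.

\begin{remark}
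Lemma~\ref{lem:K} is not new. It is a form of the inequality of Kahane \cite{Kahane} and Hoffmann-J{\o}rgensen \cite{HJ}, and our proof of it is the standard stopping time argument; see \cite{JS,HM,KR} for iterated versions and their history. Deriving strong laws from this inequality is also an established technique; see, for instance, Li, Rao, Jiang and Wang \cite{LRJW}. What we add is the use of the inequality in both layers, with the largest term left random, so that the first application supplies the bound needed in the second.
\end{remark}

The paper is organized as follows. Section~\ref{sec:appl} contains
\begin{itemize}
\item the comparison of $\bfR$ with a sample covariance matrix,
\item a bound for fixed $n$ and $p$,
\item the necessity of \eqref{eq:L}.
\end{itemize}
Section~\ref{sec:proofs} is devoted to the proofs, and Lemma~\ref{lem:K} is proved in Appendix~\ref{sec:app}. The complete proof of Theorem~\ref{thm:main} consists of Section~\ref{sec:main} and this lemma.

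\section{Applications and complements}\label{sec:appl}

\subsection{Approximation of the sample correlation matrix}
The comparison theorem \cite[Theorem~2.1]{H} follows from Theorem~\ref{thm:main} as in \cite{H}. We include the deduction, which is the only place where we quote a result on random matrices.

\begin{theorem}[Heiny]\label{thm:comp}
Under the hypotheses of Theorem~\ref{thm:main}, let the $\bfZ_p$ be upper left corners of an iid double array. Then
\[
\sqrt{n/p}\,\|\bfR-(\diag(\bfSigma))^{-1/2}\,\bfS\,(\diag(\bfSigma))^{-1/2}\|\cas0\,.
\]
\end{theorem}

\begin{proof}
By Yin, Bai and Krishnaiah \cite{YBK}, the $N\times N$ corner $\bfZ^{(N)}$ of an iid array with mean zero, variance one and finite fourth moment satisfies $N^{-1}\|\bfZ^{(N)}\|^2\to4$ a.s. Taking $N=\max(n,p)=O(n)$, we get $\|\bfS\|\le c_2n^{-1}\|\bfZ^{(N)}\|^2=O(1)$ a.s. For $\bfB=(\diag(\bfS))^{-1/2}$ and $\bfB_0=(\diag(\bfSigma))^{-1/2}$ we have
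\[
\bfR-\bfB_0\bfS\bfB_0=(\bfB-\bfB_0)\bfS\bfB+\bfB_0\bfS(\bfB-\bfB_0)\,.
\]
Since $\|\bfB_0\|\le c_1^{-1/2}$, the claim follows from \eqref{eq:sqrt}.
\end{proof}

\subsection{A finite-sample bound}
The two applications of Lemma~\ref{lem:K} use neither \eqref{eq:C} nor \eqref{eq:L}, and they involve $\bfA$ only through the lengths of its rows. They yield the next result, which is proved in Section~\ref{sec:finite}.

\begin{proposition}\label{prop:finite}
Let $n,p\ge1$ and $\E[Z^4]<\infty$, and let $\bfA$ be any $p\times p$ matrix with $\max_i\Sigma_{ii}\le c_2$. With probability at least $1-2\kappa^6p^{-2}$,
\begin{equation}\label{eq:finite}
\sqrt{n/p}\,D\le C\,c_2\Big(p^{-1/4}+\frac{(Z^*)^2}{\sqrt{np}}\Big)\,,
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

In particular, the bound on $\|\bfA\|$ in Theorem~\ref{thm:main} can be weakened to a bound on $\max_i\Sigma_{ii}$. Moreover, $\P((Z^*)^4>\vep np)\le np\,\P(Z^4>\vep np)\to0$ for every $\vep>0$. Hence the convergence in \eqref{eq:main} holds in probability for every sequence $(n_p)$ and every joint law of the matrices.

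\subsection{The role of the joint law}\label{sec:L}
In this subsection each $\bfZ_p$ consists of $np$ distinct members of one countable iid family, placed in a deterministic way, but \eqref{eq:L} is not assumed. Whether \eqref{eq:L} holds depends only on this placement and not on the distribution of $Z$.

\begin{proposition}\label{prop:sharp}
Assume \eqref{eq:C}.
\begin{enumerate}
\item Let $\E[Z^4]<\infty$. If $Z^*=o((np)^{1/4})$ a.s., then \eqref{eq:main} and \eqref{eq:sqrt} hold for all $(\bfA_p)$ satisfying \eqref{eq:A}. Conversely, if \eqref{eq:main} holds for $\bfA=\bfI$, then $Z^*=o((np)^{1/4})$ a.s.
\item If \eqref{eq:L} fails, there is a symmetric $Z$ with $\E[Z^2]=1$ and $\E[Z^4]<\infty$ such that, for $\bfA=\bfI$,
\[
\limsup_{p\to\infty}\sqrt{n/p}\,\|\diag(\bfS)-\bfI\|=\infty\quad\text{a.s.}
\]
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:sharp}. For corners of a double array, \eqref{eq:L} can fail only if $\gamma=0$ and $(n_p)$ is not monotone. This does happen.

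\begin{example}
Let $n_1=1$ and $n_p=\lfloor(k!)^3/p\rfloor$ for $(k-1)!<p\le k!$, $k\ge2$. Then $n_p\ge p^2$, so \eqref{eq:C} holds with $\gamma=0$. Each corner $\bfZ_p$ with $(k-1)!<p\le k!$ has at most $x=(k!)^3$ entries, so under \eqref{eq:L} these corners would together contain at most $Kx$ variables. But their last rows are disjoint and contain
\[
\sum_{(k-1)!<p\le k!}n_p\ \ge\ \frac x2\sum_{(k-1)!<p\le k!}\frac1p
\]
variables, and the last sum tends to infinity with $k$. Thus \eqref{eq:L} fails.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
After multiplying $\bfA$ by a constant we may take $c_2=1$. Then $\sum_jA_{ij}^2=\Sigma_{ii}\le1$, and in particular $|A_{ij}|\le1$. We bound $Z^*$, $X^*$ and $D$ in turn.

\subsubsection*{Step (1): the noise}
For every $\vep>0$ we have $\sum_{\ell\ge1}\P(W_\ell^4>\vep\ell)\le\E[Z^4]/\vep$. By the Borel--Cantelli lemma, $W_\ell^4/\ell\to0$ a.s., and hence $\max_{\ell\le N}W_\ell^4=o(N)$ a.s. as $N\to\infty$. By \eqref{eq:L},
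\begin{equation}\label{eq:step1}
Z^*=o\big((np)^{1/4}\big)\quad\text{a.s.}
\end{equation}

\subsubsection*{Step (2): the data}
The sum $X_{it}=\sum_jA_{ij}Z_{jt}$ has variance at most $1$. Its terms are independent, centered and at most $Z^*$ in absolute value. Lemma~\ref{lem:K} with $x=(np)^{1/8}$ and $m=12$, followed by a union bound over $(i,t)$, gives
\begin{equation}\label{eq:step2}
\P\Big(X^*>12\big((np)^{1/8}+Z^*\big)\Big)\le np\,(np)^{-3}\le p^{-2}\,.
\end{equation}
This is summable in $p$. By the Borel--Cantelli lemma and \eqref{eq:step1}, $X^*=o((np)^{1/4})$ a.s.

\subsubsection*{Step (3): the sample variances}
The terms of $n(S_{ii}-\Sigma_{ii})=\sum_t(X_{it}^2-\Sigma_{ii})$ are independent, centered and at most $(X^*)^2+1$ in absolute value. The sum has variance at most $\kappa n$, because
\[
\E[X_{it}^4]=\E[Z^4]\sum_jA_{ij}^4+3\sum_{j\ne k}A_{ij}^2A_{ik}^2\le\kappa\,\Sigma_{ii}^2\le\kappa\,.
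\]
Lemma~\ref{lem:K} with $x=n^{1/2}p^{1/4}$ and $m=6$, followed by a union bound over $i$, gives
\begin{equation}\label{eq:step3}
\P\Big(nD>6\big(n^{1/2}p^{1/4}+(X^*)^2+1\big)\Big)\le p\,(\kappa p^{-1/2})^6=\kappa^6p^{-2}\,.
\end{equation}
By the Borel--Cantelli lemma and Step (2), $nD=o(\sqrt{np})$ a.s. This is \eqref{eq:main}.

Since $p/n$ is bounded, \eqref{eq:main} implies $D\to0$ a.s. Thus, almost surely, all $S_{ii}$ and $\Sigma_{ii}$ exceed $c_1/2$ for large $p$. The function $u\mapsto u^{-1/2}$ is Lipschitz on $[c_1/2,\infty)$, so \eqref{eq:sqrt} follows from \eqref{eq:main}.\qed

\subsection{Proof of Proposition~\ref{prop:finite}}\label{sec:finite}
Again take $c_2=1$, and put $y=n^{1/2}p^{1/4}$. The bounds \eqref{eq:step2} and \eqref{eq:step3} used only $\max_i\Sigma_{ii}\le1$. Outside the two events appearing there, we have $(X^*)^2\le288\,(y+(Z^*)^2)$, and therefore $nD\le1740\,(y+(Z^*)^2)$. Divide by $\sqrt{np}$.\qed

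\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

\subsubsection*{Part (1)}
The first assertion holds because \eqref{eq:L} entered Section~\ref{sec:main} only through \eqref{eq:step1}.

For the converse, let $\bfA=\bfI$, $y=n^{1/2}p^{1/4}$ and $Q_{jt}=\sum_{s\ne t}(1-Z_{js}^2)$. From $e^{-u}\le1-u+u^2/2$, $u\ge0$, we obtain $\E[e^{\lambda(1-Z^2)}]\le e^{\kappa\lambda^2/2}$ for $\lambda\ge0$. Markov's inequality with $\lambda=y/(\kappa n)$ then gives $\P(Q_{jt}>y)\le e^{-\sqrt p/(2\kappa)}$. As $Q_{jt}$ and $Z_{jt}$ are independent,
\[
\P\big(Z_{jt}^2>y\text{ and }Q_{jt}>y\text{ for some }(j,t)\big)
\le np\,\frac{\kappa}{y^2}\,e^{-\sqrt p/(2\kappa)}=\kappa\sqrt p\,e^{-\sqrt p/(2\kappa)}\,,
\]
which is summable. Choose $(j,t)$ with $|Z_{jt}|=Z^*$. Almost surely, for all large $p$, either $(Z^*)^2\le y$, or $Q_{jt}\le y$ and hence
\[
(Z^*)^2=n(S_{jj}-1)+1+Q_{jt}\le nD+2y\,.
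\]
In both cases
\begin{equation}\label{eq:lower}
\frac{(Z^*)^2}{\sqrt{np}}\le\sqrt{n/p}\,D+2p^{-1/4}\,,
\end{equation}
and the converse follows.

\subsubsection*{Part (2)}
Go through the matrices $\bfZ_p$ in order of increasing $pn_p$, and list their entries as $W_1,W_2,\ldots$ in order of first appearance. The matrices with $pn_p\le x$ then use exactly the variables $W_1,\ldots,W_{N(x)}$, for some finite $N(x)$. Since \eqref{eq:L} fails, $N(x)/x$ is unbounded. We can therefore choose $1\le x_1<x_2<\cdots$ such that $N_k=N(x_k)$ satisfies $N_k\ge k^3x_k$ and $N_k\ge2N_{k-1}$, where $N_0=0$.

Let $V$ be symmetric with $\P(V^4=kx_k)=c/N_k$ for $k\ge1$, where $c^{-1}=\sum_kN_k^{-1}$. Then $\E[V^4]\le c\sum_kk^{-2}<\infty$. Set $\sigma^2=\E[V^2]$ and $Z=V/\sigma$. The events
\[
\{\sigma^4W_\ell^4=kx_k\}\,,\qquad N_{k-1}<\ell\le N_k\,,\quad k\ge1\,,
\]
are independent, and their probabilities add up to $c\sum_k(1-N_{k-1}/N_k)=\infty$. By the second Borel--Cantelli lemma, almost surely one of them occurs for infinitely many $k$. For such a $k$, the corresponding $W_\ell$ is an entry of some $\bfZ_p$ with $np\le x_k$, and for this $p$ we have $(Z^*)^4/(np)\ge k/\sigma^4$. So the left-hand side of \eqref{eq:lower} is almost surely unbounded in $p$, and the same is true of $\sqrt{n/p}\,D$.\qed

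\appendix
\section{An auxiliary lemma}\label{sec:app}

Kolmogorov's inequality states that the partial sums $T_k=\xi_1+\cdots+\xi_k$ of independent centered random variables with finite variances satisfy
\[
\P\Big(\max_{k\le N}|T_k|>x\Big)\le\frac{\Var(T_N)}{x^2}\,,\qquad x>0\,.
\]
The lemma is obtained by applying it $m$ times in succession.

\begin{lemma}\label{lem:K}
Let $\xi_1,\ldots,\xi_N$ be independent and centered with finite variances, and let $\xi^*=\max_{k\le N}|\xi_k|$. For every $x>0$ and every integer $m\ge1$,
\[
\P\big(|T_N|>m(x+\xi^*)\big)\le\Big(\frac{\Var(T_N)}{x^2}\Big)^m\,.
\]
\end{lemma}

\begin{proof}
Put $T_0=0$ and $\tau_0=0$. Let $\tau_r$ be the first index $k$ with $\tau_{r-1}<k\le N$ and $|T_k-T_{\tau_{r-1}}|>x$, and let $\tau_r=\infty$ if there is none. The event $\{\tau_{r-1}=k\}$ depends only on $\xi_1,\ldots,\xi_k$. Applying Kolmogorov's inequality to $\xi_{k+1},\ldots,\xi_N$ and summing over $k$, we get
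\[
\P(\tau_r<\infty)\le\frac{\Var(T_N)}{x^2}\,\P(\tau_{r-1}<\infty)\,.
\]
Hence $\P(\tau_m<\infty)\le(\Var(T_N)/x^2)^m$.

If $\tau_m=\infty$, let $r<m$ be the last index with $\tau_r<\infty$. For $1\le s\le r$ we have $|T_{\tau_s-1}-T_{\tau_{s-1}}|\le x$, and so $|T_{\tau_s}-T_{\tau_{s-1}}|\le x+\xi^*$. Also $|T_N-T_{\tau_r}|\le x$. Adding up gives $|T_N|\le m(x+\xi^*)$.
\end{proof}

\end{document}
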